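# A short construction of i.i.d. factors of nonsingular Bernoulli shifts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kosloff and Soo proved that a nonsingular Bernoulli shift on finitely many symbols has an independent and identically distributed factor whenever the Doeblin condition holds. We give a short proof in which the only limit theorem is the strong law of large numbers. It needs neither Kakutani's theorem nor any factor or isomorphism theorem for Bernoulli shifts. The factor map is explicit and finitary.

**1. Introduction.** Let $A$ be a finite set with at least two elements, let $\rho=\bigotimes_{i\in\mathbb Z}\rho_i$ be a product probability measure on $A^{\mathbb Z}$, and let $T$ be the left-shift, $(Tx)_i=x_{i+1}$. We write $\mu\sim\nu$ when two measures have the same null sets. The measure $\rho$, or the *Bernoulli shift* it defines, is *nonsingular* if $\rho\circ T^{-1}\sim\rho$. It satisfies the *Doeblin condition* with constant $\delta>0$ if $\rho_i(a)>\delta$ for every $i$ and $a$.

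Let $\beta$ be a probability measure on $\{0,1\}$ that charges both symbols, and let $H(\beta)$ be its entropy. All logarithms are to base 2. A Borel map $\phi:A^{\mathbb Z}\to\{0,1\}^{\mathbb Z}$ is *equivariant* if it commutes with the shift. If moreover $\rho\circ\phi^{-1}\sim\beta^{\mathbb Z}$, then $\phi$ is a *factor* from $\rho$ to the independent and identically distributed (i.i.d.) system $\beta^{\mathbb Z}$. It is *finitary* if, on a set of full measure, $\phi(x)_0$ is determined by a finite window of $x$, whose size may depend on $x$.

THEOREM 1 (Kosloff and Soo [9, Theorem 1 and Remark 10]). *A nonsingular Bernoulli shift on a finite set of symbols with the Doeblin condition has a nontrivial finitary i.i.d. factor.*

The proof in [9] reads von Neumann pairs $01$ and $10$ [12] that lie between markers, and has four further ingredients:

- a conditioning lemma for markers and fillers, adapted from Keane and Smorodinsky [5];
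- both directions of Kakutani's theorem [4], to compare the pairs with fair bits;
- the Keane–Smorodinsky isomorphism theorem [6], to split each fair bit into many biased ones;
- a Meshalkin matching [11], analysed by monotonicity and coupling, to distribute the biased bits.

The last two steps follow [8]. Kosloff and Soo later obtained factors of nearly optimal entropy, by a more elaborate argument, when the marginals have a limit [10].

We keep the von Neumann pairs and replace these four ingredients by two short arguments. The first comes from an observation that we have not seen used for this purpose. Since $\rho$ is equivalent to its shift, it is also equivalent to the measure obtained by shifting only *every other* marginal. That measure has equal marginals on consecutive pairs, so it is invariant under swaps within those pairs. This lets us make the bits exactly fair without any estimate or conditioning lemma.

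The second argument spends the fair bits directly on sampling the output. The scheme is that of Harvey, Holroyd, Peres and Romik [3]: each stretch between markers runs the interval sampler (see also [2, 7]) and borrows unused bits from its right, with priority to the rightmost stretch. Ideas from [3] also enter [10]. We run the scheme sequentially and verify it by one coupling, which gives both its termination and the law of its output. No result from these papers is assumed.

The separate results of [9] on Krieger types and ergodic indices are not considered here.

**2. Proof of Theorem 1.** We call $n\in\mathbb Z$ a *marker* of $x\in\{0,1\}^{\mathbb Z}$ if

$$x_n x_{n+1}\cdots x_{n+12}=0001\;c_1\,c_2\,c_3\,c_4\;1\qquad\text{with } c_1,c_2,c_3,c_4\in\{01,10\}.$$

The integers $i=n+4,\ n+6,\ n+8,\ n+10$, where the four pairs begin, are *slots*, and the values $x_i$ are the four *bits* of the marker. A block of this form contains $000$ only at its start and ends in $1$, so two such blocks never overlap. (This is a standard device in synchronization codes [1].)

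For $E\subset\mathbb Z$, let $\sigma_E(x)$ be obtained by swapping $x_i$ and $x_{i+1}$ at every slot $i$ of $x$ that belongs to $E$. This flips the corresponding bits and does not change the set of markers. Indeed, the old markers survive, and the block of a new marker could not overlap theirs, so it would have been present in $x$ already.

Theorem 1 follows from the next two propositions.

PROPOSITION 2 (Swapping). *If $\rho$ is a nonsingular product measure on $\{0,1\}^{\mathbb Z}$, then $\rho\circ\sigma_E^{-1}\sim\rho$ for every $E\subset\mathbb Z$.*

PROPOSITION 3 (Sampling). *For each $\beta$ there is an equivariant Borel map $\phi:\{0,1\}^{\mathbb Z}\to\{0,1\}^{\mathbb Z}$ with the following property. Let $(s_j)_{j\in\mathbb Z}$ be a fixed strictly increasing sequence of integers with*

$$H(\beta)\,\liminf_{n\to\infty}\frac{s_n}{n}\le\frac12. \tag{1}$$

*If $Z$ is a random sequence whose markers are exactly the $s_j$ and whose bits are independent and fair, then $\phi(Z)$ has law $\beta^{\mathbb Z}$. Moreover, $Z$ lies almost surely in a Borel set, depending only on $\beta$, on which each output coordinate is determined by a finite window of the input.*

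*Proof of Theorem 1.* Fix $a\in A$ and replace each symbol by the indicator that it equals $a$. This preserves the product form, nonsingularity and the Doeblin constant $\delta$, so we may take $A=\{0,1\}$. Choose $\beta$ with $0<H(\beta)\le\delta^{13}/26$, and let $\phi$ be given by Proposition 3.

Let $X$ have law $\rho$. The events that $13k$ is a marker of $X$, for $k\in\mathbb Z$, are independent, and each has probability at least $\delta^{13}$. By the strong law for bounded independent variables, the markers almost surely have lower density at least $\delta^{13}/13$ on each half-line. Hence they form a bi-infinite sequence satisfying (1).

Let $E$ be independent of $X$ and contain each integer independently with probability $1/2$. Put $Z=\sigma_E(X)$. Given $X$, the markers of $Z$ are those of $X$, and its bits are independent and fair. So $\phi(Z)$ has law $\beta^{\mathbb Z}$ by Proposition 3.

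The law of $Z$ is an average of the measures $\rho\circ\sigma_E^{-1}$. Each of them is equivalent to $\rho$ by Proposition 2, and therefore so is their average. It follows that $\rho\circ\phi^{-1}\sim\beta^{\mathbb Z}$, and that $\phi$ is finitary for $\rho$. ∎

We now prove the two propositions.

*Proof of Proposition 2.* Since $\sigma_E=\sigma_{E\cap2\mathbb Z}\circ\sigma_{E\setminus2\mathbb Z}$, we may assume that $E\subset P$, where $P$ is the set of even integers or the set of odd integers.

Nonsingularity says that $\bigotimes_{i\in\mathbb Z}\rho_i\sim\bigotimes_{i\in\mathbb Z}\rho_{i+1}$. Projecting onto the coordinates in $P$ gives

$$\bigotimes_{i\in P}\rho_i\sim\bigotimes_{i\in P}\rho_{i+1}.$$

Take the product of each side with $\bigotimes_{i\notin P}\rho_i$. We obtain $\rho\sim\mu$, where $\mu$ is the product measure that has marginal $\rho_{i+1}$ at *both* $i$ and $i+1$, for every $i\in P$.

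For $i\in P$, transposing coordinates $i$ and $i+1$ preserves $\mu$ and maps the set $\{x: i\text{ is a slot of }x\}$ onto itself. Hence $\sigma_{\{i\}}$ preserves $\mu$. So does the finite composition $\sigma_{E\cap[-n,n]}$, and so does its coordinatewise limit $\sigma_E$, by bounded convergence on cylinder sets. Thus

$$\rho\circ\sigma_E^{-1}\sim\mu\circ\sigma_E^{-1}=\mu\sim\rho. \qquad ∎$$

*Proof of Proposition 3.* For a binary block $y=y_1\cdots y_g$, write $\beta(y)=\beta(y_1)\cdots\beta(y_g)$. For each $g\ge1$, fix a partition of $[0,1)$ into half-open intervals $I_y$ of length $\beta(y)$, indexed by $y\in\{0,1\}^g$. Say that a binary block $w$ *selects* $y$ if the dyadic interval of numbers whose binary expansion begins with $w$ is contained in $I_y$.

*The map.* Suppose that the markers of $x$ form a bi-infinite sequence $(s_j)$, and call the integer interval $[s_j,s_{j+1})$ *gap $j$*. Each gap collects bits into a block $w_j$, which is initially empty. The gap is *open* until $w_j$ selects a block of length $s_{j+1}-s_j$. It then *closes*, and the selected block is its *output*. For $m\in\mathbb Z$, the *run from $m$* is the following procedure.

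> For $k=m,m+1,\dots$, take the four bits of the marker $s_k$ in order. Give each bit to the rightmost open gap among $m,\dots,k$, or discard it if all these gaps are closed.

If $m\le j$, then the gaps $j,j+1,\dots$ receive the same bits in the run from $m$ as in the run from $j$. This is because they receive nothing before $s_j$ is reached, and from then on they have priority over all earlier gaps. Thus the outputs depend neither on the starting point nor on how the markers are numbered.

Let $\Omega$ be the shift-invariant Borel set of sequences whose markers are bi-infinite and whose gaps all close. For $x\in\Omega$, define $\phi(x)$ by writing each output on its gap. Off $\Omega$, let $\phi(x)$ be the zero sequence. This map is equivariant. If gap $j$ closes at the marker $s_k$, then its output is determined by $x$ on $[s_j,s_{k+1}+12]$.

*The coupling.* Consider the run from $0$ for $Z$. We may realize its fair bits in any convenient way. Let $U_0,U_1,\dots$ be independent and uniform on $[0,1)$. The destination of each bit is determined by the preceding bits. If that destination is gap $j$, let the bit be the first unused binary digit of $U_j$. If the bit is to be discarded, toss a fresh coin for it. Each bit is then a previously unexamined fair coin, chosen using only the preceding bits, so the bits are independent and fair, as required.

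Let $Y^j$ be the block of length $s_{j+1}-s_j$ with $U_j\in I_{Y^j}$. The concatenation $Y^0Y^1\cdots=(Y_i)_{i\ge s_0}$ is i.i.d. with marginal $\beta$. Since $w_j$ is always an initial segment of the expansion of $U_j$, gap $j$ has output $Y^j$ if it closes.

*Every gap closes.* Write the distance from $U_j$ to the nearer endpoint of $I_{Y^j}$ as $\frac12V_j\,\beta(Y^j)$. Given $Y^j$, the point $U_j$ is uniform on $I_{Y^j}$, so the $V_j$ are independent and uniform on $[0,1]$. Gap $j$ is closed once $2^{-|w_j|}$ is at most this distance. It therefore receives at most

$$D_j:=2-\log V_j-\log\beta(Y^j)$$

bits. Apply the strong law to the i.i.d. sequences $(-\log V_j)$ and $(-\log\beta(Y_i))$, whose means are $\log e<3/2$ and $H(\beta)$. With (1), this gives almost surely

$$\liminf_{n\to\infty}\frac1n\sum_{j=0}^{n-1}D_j=2+\log e+H(\beta)\liminf_{n\to\infty}\frac{s_n-s_0}{n}<4.$$

Hence, for some $n$, the gaps $0,\dots,n-1$ cannot absorb all $4n$ bits of the markers $s_0,\dots,s_{n-1}$. One of these bits is discarded, which is possible only if gap $0$ has closed.

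Condition (1) is unaffected by renumbering the markers, so every gap closes almost surely; that is, $Z\in\Omega$. By the coupling, $\phi(Z)$ is i.i.d. with marginal $\beta$ on $[s_0,\infty)$. Since any marker may serve as $s_0$, the law of $\phi(Z)$ is $\beta^{\mathbb Z}$. ∎

REMARK 4. The proof yields every binary i.i.d. system with $0<H(\beta)\le\delta^{13}/26$, through a map that depends on $\beta$ but not on $\rho$. It also covers the technical statement [9, Theorem 5]. There the probability of seeing $01101011$ or $01110011$ is assumed to be bounded below, uniformly in the position. Both blocks begin with $01$, so that assumption implies the Doeblin condition. ◊

REMARK 5. The Doeblin condition was used only to produce markers. The same proof applies to any nonsingular product measure on $\{0,1\}^{\mathbb Z}$ whose markers are almost surely unbounded below and have upper density at least a constant $c>0$ in the positive integers; take $H(\beta)\le c/2$. Some hypothesis is needed, since there are nonsingular Bernoulli shifts with no finitary i.i.d. factor [10]. ◊
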